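# Newton–Okounkov bodies of isotropic flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every reduced decomposition of the longest element of the Weyl group defines a flag of translated Schubert subvarieties, and hence a valuation on the complete flag variety. In type $A$, Kiritchenko found a decomposition whose Newton–Okounkov bodies are the Feigin–Fourier–Littelmann–Vinberg polytopes. We give three obstructions to extending this result. Decompositions with the Cartier property used in her proof exist exactly in types $A$ and $C$. In type $C_n$ with $n\ge3$, no decomposition has a saturated value semigroup. For the standard decompositions in types $B$ and $D$, the convex hull of the lattice points fills an exponentially small part of the Newton–Okounkov body of the spinor bundle.

## 1. Introduction

A valuation of full rank turns the sections of a line bundle into lattice points of a convex body [KK, LM]. For flag varieties, one hopes that this body is a lattice polytope and that each of its lattice points comes from a section. The lattice points then index a basis of an irreducible representation.

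Anderson [An] considered the valuation given by a flag of translated Schubert subvarieties. Kiritchenko [K] proved that for $GL_n$ and the decomposition $(s_1)(s_2s_1)\cdots(s_{n-1}\cdots s_1)$ it yields the Feigin–Fourier–Littelmann–Vinberg polytopes [FFL]. These have both of the desired properties. Her proof uses that each member of the flag is a Cartier divisor in the preceding one, and she asked for such decompositions in other groups. She also observed that for $Sp_4$ the resulting polytopes differ from the symplectic FFLV polytopes. The latter were later obtained from another geometric valuation [K19]. This left open whether translated Schubert flags give new polytopes with the same good properties outside type $A$.

We answer the question about Cartier divisors for all simple groups. We then show that the good properties fail for symplectic groups of rank at least three, whatever the decomposition. They also fail for the standard decompositions of orthogonal groups of large rank. These results are obstructions only. They fall short of a description of the bodies, and we do not decide whether the bodies are polytopes.

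The proofs use several known ideas. The first is Grothendieck's torsion index [G]. Term orders that select the maximal crossing of a Pfaffian were studied by Jonsson and Welker [JW]. Weighting a chord by the inverse of its length is familiar from lower bounds for clique covers of circle graphs, as in the work of Kostochka.

Section 2 contains the definitions, the main theorem and examples. The theorem is proved in Section 3, except for a volume estimate, which is the subject of Section 4.

## 2. Main result

### 2.1. Valuation

Let $G$ be a simply connected simple complex group with Borel subgroup $B=TU$. Simple roots are numbered as in Bourbaki. Fix a reduced decomposition $w_0=s_{i_1}\cdots s_{i_d}$, and put
$$w_k=s_{i_{k+1}}\cdots s_{i_d},\qquad Y_k=w_0w_k^{-1}X_{w_k},\qquad \beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},$$
where $X_w=\overline{BwB/B}$. Order the positive roots by $\beta_1\prec\dots\prec\beta_d$.

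The map
$$(y_1,\dots,y_d)\mapsto \exp(y_1E_{\beta_1})\cdots\exp(y_dE_{\beta_d})\,w_0B$$
gives coordinates on the open Schubert cell. In these coordinates $Y_k=\{y_1=\dots=y_k=0\}$. Let $v$ be the lexicographic lowest term valuation. Thus $v$ first minimizes the exponent of $y_1$, then that of $y_2$, and so on. Write $e_\beta$ for the basis vector of $\mathbb Z^d$ corresponding to a root $\beta$.

We trivialize a semiample line bundle $L$ on the open cell by its $U$-invariant section. Put
$$\Gamma(L)=v\big(H^0(G/B,L)\setminus0\big),\qquad \Delta(L)=\overline{\bigcup_{m\ge1}\tfrac1m\Gamma(L^m)}.$$
Then $|\Gamma(L)|=\dim H^0(G/B,L)$.

We call the decomposition *Cartier* if $X_{w_k}$ is a Cartier divisor in $X_{w_{k-1}}$ for every $k$. The *standard* decompositions in types $B_r$ and $C_r$, and in type $D_n$, are respectively
$$(s_r)(s_{r-1}s_rs_{r-1})\cdots(s_1\cdots s_r\cdots s_1),$$
$$(s_{n-1}s_n)(s_{n-2}s_{n-1}s_ns_{n-2})\cdots(s_1\cdots s_{n-2}s_{n-1}s_ns_{n-2}\cdots s_1).$$

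**Theorem 2.1.**

(a) *A Cartier decomposition exists if and only if $G$ has type $A$ or $C$ (including $B_2=C_2$ and $D_3=A_3$).*

(b) *Let $G=Sp_{2n}$ with $n\ge3$, and let $L=L_{\omega_n}$. For every reduced decomposition and every $m\ge1$,*
$$|\Delta(L^m)\cap\mathbb Z^d|>\dim H^0(G/B,L^m).$$

(c) *Let $G=Spin_{2n}$ or $Spin_{2n-1}$, with the standard decomposition. Let $L$ be the line bundle of a half-spin or spin representation, respectively. Put $N=\binom n2$, and let $P_n$ be the convex hull of the lattice points of the $N$-dimensional body $\Delta(L)$. Then*
$$\limsup_{n\to\infty}\left(\frac{\operatorname{vol}P_n}{\operatorname{vol}\Delta(L)}\right)^{1/N}\le 4e^{-3/2}<0.893.$$
*In particular, for all large $n$ the body $\Delta(L)$ is not a lattice polytope, and the value semigroup of $L$ is not generated in degree one.*

### 2.2. Coordinates

In (b), the bundle $L$ is pulled back from the Lagrangian Grassmannian. Its open cell is the space of symmetric $n\times n$ matrices $(x_{ij})$, where $x_{ij}$ corresponds to the root $\varepsilon_i+\varepsilon_j$. The space $H^0(L)$ is spanned by the minors of this matrix, including the empty minor $1$.

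In (c), the bundle $L$ is pulled back from the spinor variety, which is the same for $Spin_{2n}$ and $Spin_{2n-1}$. Its open cell is the space of skew-symmetric $n\times n$ matrices $(x_{ij})$. Again $x_{ij}$ corresponds to $\varepsilon_i+\varepsilon_j$. Here we put $\varepsilon_n=0$ in type $B_{n-1}$, and we change the sign of $\varepsilon_n$ for one of the two half-spin representations. The space $H^0(L)$ is spanned by the Pfaffians of the principal submatrices.

In both cases $H^0(L^m)$ is irreducible, so it is spanned by products of $m$ sections of $L$. We write $e_{ij}=e_{ji}$ for $e_{\varepsilon_i+\varepsilon_j}$ and $a_{ij}$ for the corresponding coordinate. The variables $x_{ij}$ inherit the order $\prec$. By Lemma 3.2 below, the restriction of $v$ to $\mathbb C[x_{ij}]$ is the lexicographic lowest term valuation for this order.

### 2.3. Examples

**Example 2.2.** For the standard decomposition of $Sp_6$, the order is
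$$x_{33}\prec x_{23}\prec x_{22}\prec x_{12}\prec x_{13}\prec x_{11}.$$
The lowest terms of the minors are $1$, the six variables, and
$$x_{12}^2,\quad x_{13}^2,\quad x_{23}^2,\quad x_{12}x_{13},\quad x_{13}x_{23},\quad x_{13}x_{22},\quad x_{13}^2x_{22}.$$
The convex hull of their exponents is given by $a_{ij}\ge0$ and
$$a_{11}+a_{33}+\tfrac12(a_{12}+a_{23})+\max\{a_{22},\tfrac12a_{13}\}\le1.$$
Its normalized volume is $16$, which is the degree of the Lagrangian Grassmannian. Hence it equals $\Delta(L)$. It has $15$ lattice points, while $\dim H^0(L)=14$. The extra point is $e_{12}+e_{23}$.

**Example 2.3.** For the standard decomposition of $Spin_8$, the only nonlinear Pfaffian is
$$x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}.$$
The two earliest variables are $x_{34}$ and $x_{23}$, so the lowest term is $x_{13}x_{24}$. If the indices label the vertices of a square, this term is the pair of diagonals.

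## 3. Proof of Theorem 2.1

### 3.1. Preliminaries

We need the usual convexity property of the order $\prec$.

**Lemma 3.1.** *Suppose that a positive multiple of a positive root $\beta$ is a sum of positive roots different from $\beta$. Then some summand precedes $\beta$, and some summand follows $\beta$.*

*Proof.* For every $k$, the roots $\beta_1,\dots,\beta_k$ form the inversion set of an element of the Weyl group. So there is a linear function $h_k$ that is negative on these roots and positive on all other positive roots.

Let $\beta=\beta_k$. Since $h_k(\beta)<0$, the function $h_k$ is negative on some summand, and this summand precedes $\beta$. Since $h_{k-1}(\beta)>0$, the function $h_{k-1}$ is positive on some summand, and this summand follows $\beta$. ∎

**Lemma 3.2.** *We have $v(x_{ij})=e_{ij}$.*

*Proof.* Let $\beta_k=\varepsilon_i+\varepsilon_j$. The function $x_{ij}$ is a polynomial in $y_1,\dots,y_d$ with the same $T$-weight as $y_k$. Its differential at the origin is nonzero, because the projection to the Grassmannian is smooth. Hence it contains $y_k$ with a nonzero coefficient.

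Every other monomial of $x_{ij}$ expresses $\beta_k$ as a sum of other positive roots. By Lemma 3.1, it involves some $y_l$ with $l<k$. It is therefore lexicographically higher than $y_k$. ∎

Since the vectors $e_{ij}$ are linearly independent, this proves the description of $v$ given in Section 2.2.

The *degree in an index $i$* of a monomial in the matrix entries is the number of occurrences of $i$ among its subscripts. For example, $x_{ii}$ has degree two in $i$. Minors and Pfaffians are homogeneous in every index. Hence every element of $\Gamma(L^m)$ is the value of a section that is homogeneous in every index.

### 3.2. Proof of (a)

Suppose that the decomposition is Cartier. The restriction map $\operatorname{Pic}(G/B)\to\operatorname{Pic}(X_w)$ is surjective for every $w$ [M]. So there are line bundles $M_k$ on $G/B$ such that
$$[X_{w_k}]=c_1(M_k)\cap[X_{w_{k-1}}].$$
It follows that $c_1(M_1)\cdots c_1(M_d)$ is the class of a point.

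The torsion index of $G$ is the least positive integer $t$ such that $t$ times the class of a point lies in the subring of $H^*(G/B,\mathbb Z)$ generated by first Chern classes. We have just shown that $t=1$. For a simply connected simple group, this holds only in types $A$ and $C$ (see [G, D] and the introduction to [T]).

Conversely, type $A$ is treated in [K]. In type $C_n$, take the reverse of the standard decomposition:
$$(s_1\cdots s_n\cdots s_1)(s_2\cdots s_n\cdots s_2)\cdots(s_n).$$
A terminal subword that starts in the $j$-th block has the form $uw'$. Here $u$ is a terminal subword of that block, and $w'$ is the longest element of $\langle s_{j+1},\dots,s_n\rangle$.

The corresponding Schubert variety lies in the flag variety of $Sp_{2(n-j+1)}$. It is the preimage of a Schubert subvariety of $\mathbb P^{2(n-j)+1}$, that is, of a linear subspace. Thus all $X_{w_k}$ are smooth, and the decomposition is Cartier. ∎

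### 3.3. Proof of (b)

For $i\ne j$ we have $2(\varepsilon_i+\varepsilon_j)=2\varepsilon_i+2\varepsilon_j$. By Lemma 3.1, the variable $x_{ij}$ lies between $x_{ii}$ and $x_{jj}$. Therefore
$$v(x_{ii}x_{jj}-x_{ij}^2)=2e_{ij}.\tag{1}$$

Choose any three indices. Denote by $r$ the one whose diagonal variable comes first. Denote the other two by $p$ and $q$ in such a way that $x_{qr}\prec x_{pr}$. Since $x_{rr}\prec x_{qq}$, we also have $x_{qr}\prec x_{qq}$. Put
$$F=x_{pp}x_{qq}-x_{pq}^2,\qquad H=x_{qq}x_{pr}-x_{pq}x_{qr}.$$
The variable $x_{qr}$ precedes both $x_{qq}$ and $x_{pr}$. Hence
$$v(H)=e_{qq}+e_{pr}.\tag{2}$$

By (1), the points $2me_{pq}$ and $2me_{qr}$ belong to $\Delta(L^m)$. By convexity, so does the lattice point
$$a=(2m-1)e_{pq}+e_{qr}.$$
It remains to show that $a\notin\Gamma(L^m)$.

Suppose that $a=v(f)$ for a section $f$ of $L^m$ that is homogeneous in every index. The degrees of $f$ in $p,q,r$ are $2m-1$, $2m$ and $1$, and its degree in every other index is zero. Write $f$ as a linear combination of products of $m$ minors, each product having these degrees.

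A minor has degree at most two in each index. So in each product every factor has degree two in $q$. Moreover, exactly one factor involves $r$, and it has degree one in $r$.

- The only minor with indices in $\{p,q,r\}$, degree two in $q$ and degree one in $r$ is $\pm H$.
- The minors with indices in $\{p,q\}$ and degree two in $q$ are $x_{qq}$ and $F$.

Comparing degrees in $p$, we find that $f$ is proportional to $F^{m-1}H$. By (1) and (2),
$$v(f)=(2m-2)e_{pq}+e_{qq}+e_{pr}\ne a.$$
This contradiction proves (b). ∎

### 3.4. Proof of (c)

For the standard decompositions, the blocks correspond to $i=n-1,n-2,\dots,1$, in this order. The block for $i$ contains the roots $\varepsilon_i+\varepsilon_{i+1},\dots,\varepsilon_i+\varepsilon_n$, again in this order. So for $i<j$ and $k<l$,
$$x_{ij}\prec x_{kl}\iff i>k,\ \text{ or }\ i=k\text{ and }j<l.\tag{3}$$

Place $1,\dots,n$ around a circle, and regard $x_{ij}$ as the chord joining $i$ and $j$. Two chords *cross* if they have four distinct endpoints that alternate around the circle. A *crossing family* is a set of pairwise crossing chords, possibly empty.

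**Lemma 3.3.** *The lattice points of $\Delta(L)$ are exactly the indicator vectors of crossing families. All of them belong to $\Gamma(L)$.*

*Proof.* Consider the Pfaffian with indices $i_1<\dots<i_{2s}$. Its monomials correspond to perfect matchings of these indices. By (3), the lowest monomial has no chord with both ends among the last $s$ indices. It then joins $i_s$ to $i_{2s}$, joins $i_{s-1}$ to $i_{2s-1}$, and so on. This is the unique crossing family with the given endpoints. Hence every crossing family gives a point of $\Gamma(L)$.

For the converse, we prove that $\Delta(L)$ satisfies the inequalities
$$a_c\le1,\qquad a_c+a_{c'}\le1\quad\text{for distinct noncrossing chords }c,c'.\tag{4}$$
A section of $L^m$ has degree at most $m$ in each index. This gives the first inequality. It also gives the second when $c$ and $c'$ share an endpoint.

Now let $c$ and $c'$ be disjoint and noncrossing, and let $a=v(f)$ with $f\in H^0(L^m)$. Translations of the space of skew-symmetric matrices come from $Spin_{2n}$, so they preserve $H^0(L^m)$. Hence $H^0(L^m)$ is closed under partial derivatives. If a derivative does not annihilate the lowest term of a polynomial, it takes that term to the lowest term of the derivative. Differentiating away all the other variables, we see that $a_ce_c+a_{c'}e_{c'}\in\Gamma(L^m)$.

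This point is the value of a section $g$ that is homogeneous in every index. Then $g$ involves only the four endpoints of $c$ and $c'$. So $g$ is a linear combination of products of at most $m$ factors. Each factor is one of the six variables on these endpoints or their quadratic Pfaffian.

The polynomial $g$ is homogeneous of degree $a_c+a_{c'}$. If $a_c+a_{c'}>m$, every product contains the Pfaffian, so the Pfaffian divides $g$. The lowest term of $g$ is then divisible by the crossing pair on these four endpoints. This is a contradiction, and (4) follows.

Every nonnegative integer solution of (4) is the indicator vector of a crossing family. ∎

For a chord $c=\{i,j\}$ with $i<j$, let $\ell(c)=\min\{j-i,\ n-j+i\}$.

**Lemma 3.4.** *The polytope $P_n$ is contained in the simplex*
$$S_n=\Big\{a\in\mathbb R_{\ge0}^N\ \Big|\ \sum_c \frac{a_c}{\ell(c)}\le1\Big\}.$$

*Proof.* In a crossing family of $s$ chords, each chord has at least $s-1$ vertices strictly on either side of it. So each chord has $\ell(c)\ge s$, and the indicator vector of the family lies in $S_n$. Now apply Lemma 3.3. ∎

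The estimate in (c) follows from Lemma 3.4 and Theorem 4.1 below. For large $n$ it gives $\Delta(L)\ne P_n$. By Lemma 3.3, $P_n$ is also the convex hull of $\Gamma(L)$. This implies the last two assertions of (c). ∎

## 4. Comparison of the spinor body and the simplex

**Theorem 4.1.** *In the notation of Theorem 2.1(c) and Lemma 3.4,*
$$\lim_{n\to\infty}\left(\frac{\operatorname{vol}S_n}{\operatorname{vol}\Delta(L)}\right)^{1/N}=4e^{-3/2}.$$

*Proof.* The set $\Gamma(L)$ contains $0$ and all $e_{ij}$, so it generates $\mathbb Z^N$. By [KK, LM], the volume of $\Delta(L)$ is therefore the limit of $\dim H^0(L^m)/m^N$. Weyl's formula for $Spin_{2n}$ gives
$$\dim H^0(L^m)=\prod_{i<j}\frac{m+2n-i-j}{2n-i-j}.$$
Hence
$$\operatorname{vol}\Delta(L)=\prod_{i<j}\frac1{2n-i-j},\qquad \operatorname{vol}S_n=\frac1{N!}\prod_c\ell(c).$$

We estimate the three factors separately. Comparing the sum with an integral, we get
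$$\frac1N\sum_{i<j}\log(2n-i-j)=\log n+\int_0^1\!\!\int_0^1\log(x+y)\,dx\,dy+o(1)=\log n+2\log2-\tfrac32+o(1).$$
There are $n$ chords of each length less than $n/2$. If $n$ is even, there are also $n/2$ chords of length $n/2$. So Stirling's formula gives
$$\frac1N\sum_c\log\ell(c)=\log n-\log2-1+o(1),$$
$$\frac1N\log N!=2\log n-\log2-1+o(1).$$
Adding the first two expressions and subtracting the third, we obtain
$$\frac1N\log\frac{\operatorname{vol}S_n}{\operatorname{vol}\Delta(L)}=2\log2-\tfrac32+o(1).\qquad∎$$
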